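\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbb K}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fw}{\mathfrak w}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The normalizer of symmetric braids]{The mixed pentagon and the normalizer of symmetric braids in the Malcev completion}
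\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By Birman--Hilden theory, the pure braids which are invariant under a rotation of order $N$ form the centralizer of this rotation, and this subgroup is its own normalizer. We determine what happens in the Malcev completion, that is, when braids are seen through their finite type invariants. We show that the normalizer of the closure of the symmetric braids, modulo this closure, does not depend on the number of strands, and we identify its Lie algebra with a space of solutions of Enriquez's mixed pentagon equation. For $N=2$ this quotient is the kernel of the projection from the motivic Galois group of mixed Tate motives over $\Z[1/2]$ onto that over $\Z$. This relative Galois group is therefore determined by one subgroup of the pure braid group on five strands. We also show that the Birman--Hilden embedding is not injective on Malcev completions when the branch point is left unmarked. Along the way we obtain a short proof, and a $2$-integral refinement, of a theorem of Hirose.
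\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}
The finite type invariants of pure braids can be assembled into a single morphism to a pro-unipotent group, the Malcev completion. By Kohno's theorem~\cite{Ko1}, the holonomy of the KZ connection identifies this group with the exponential of a Lie algebra of horizontal chord diagrams. Completion linearizes many questions about braids, but it also creates symmetries which have no topological origin. The best known ones form Drinfeld's Grothendieck--Teichm\"uller group~\cite{Dr}, which contains the motivic Galois group of mixed Tate motives over $\Z$~\cite{Br} and acts by outer automorphisms. We show here that Galois groups also occur \emph{inside} the completion, as soon as one considers braids with a symmetry.

Let $n,N\geq2$. Consider configurations in the plane made of the origin and of $n$ free orbits of the rotation of order $N$. The fundamental group $P_{n,N}$ of the space of such configurations maps to the pure braid group $P_{nN+1}$. We call the braids in its image \emph{symmetric}, and the strand at the origin the \emph{axis}. The theory of Birman and Hilden~\cite{BH} (see~\cite{BDM,GW} for this case) says that this map is injective, that it remains so if the axis is deleted, and that the symmetric braids are the pure braids commuting with the rotation. It follows that they form a self-normalizing subgroup.

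It is natural to ask what remains of these statements in the Malcev completion. To our knowledge this problem has not been addressed before. Profinite and pro-$\ell$ questions of a similar flavour, concerning the hyperelliptic involution, were studied by Boggi~\cite{Bo} and by Hoshi--Iijima~\cite{HI}. The phenomenon closest to ours is the presence of Galois elements in the normalizer of the image of the Johnson homomorphism (see~\cite{Ha}), where however the ambient object is an algebra of derivations.

The answer involves the mixed pentagon equation, which Enriquez~\cite{En} introduced in order to define cyclotomic associators and cyclotomic Grothendieck--Teichm\"uller groups. In linearized form it is an equation on a pair $(\varphi,\psi)$ of Lie polynomials, in $2$ and $N+1$ variables respectively. We prove the following.

\begin{thm}\label{thm:intro}
Let $n,N\geq2$, let $\widehat P$ be the complex Malcev completion of $P_{nN+1}$ and let $\widehat S\subset\widehat P$ be the Zariski closure of the group of symmetric braids.
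\begin{enumerate}
\item[(a)] The Malcev completion of $P_{n,N}$ maps isomorphically onto $\widehat S$. Deleting the axis is not injective on $\widehat S$.
\item[(b)] The group $W_N=\operatorname{Norm}_{\widehat P}(\widehat S)/\widehat S$ does not depend on $n$. Its Lie algebra is the completion of a graded Lie algebra which has dimension $\lfloor N/2\rfloor$ in degree $1$, and whose part of degree $m\geq2$ is the space of degree $m$ solutions of the mixed pentagon equation with $\varphi=0$.
\item[(c)] The group $W_2$ is isomorphic to the group of complex points of the kernel of the projection from the motivic Galois group of mixed Tate motives over $\Z[1/2]$ onto that of mixed Tate motives over $\Z$.
\end{enumerate}
\end{thm}

Thus a quotient which is trivial for discrete groups becomes, for $N=2$, a free pro-unipotent group of infinite rank, already in the completion of $P_5$. For $N\geq3$ we do not decide whether $W_N$ is motivic.

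Part (c) follows from (b) and from Hirose's theorem~\cite{Hi}, which builds on work of Hirose--Sato~\cite{HS} and identifies the cyclotomic Grothendieck--Teichm\"uller group of level two with a motivic Galois group. Our description of the normalizer leads to a short proof of the form of this theorem that we need, so we include it. As in~\cite{HS} and in OpenAI's proof of the Deligne--Drinfeld conjecture~\cite{OA,Wi}, we reduce modulo $2$. We also fill in the branch point, as in Markarian's interpretation of the latter proof~\cite{Ma}. The step which is particular to our argument is an identity on four strands, which lives in a free Lie algebra once one of the strands is sent to infinity. As a by-product, the motivic Lie algebra has a natural $\Z_{(2)}$-form which is free (Corollary~\ref{cor:integral}).

In Section~\ref{sec:def} we translate the problem into the language of chord diagrams, and in Section~\ref{sec:axis} we finish the proof of (a). Section~\ref{sec:tools} contains two results on ordinary chord diagrams: a computation of centralizers and a vanishing theorem for a cabling complex. We use them in Section~\ref{sec:main} to compute the normalizer. Finally, Section~\ref{sec:two} deals with double covers and ends with an example.

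\section{Reminder and definitions}\label{sec:def}
\subsection{Symmetric braids}
Let $\Gamma=\Z/N\Z$ and $\zeta=e^{2\pi i/N}$. Set
\[
X_{n,N}=\{(z_1,\dots,z_n)\in(\C^*)^n\ |\ z_i^N\neq z_j^N\text{ for }i\neq j\},\qquad P_{n,N}=\pi_1(X_{n,N}).
\]
We label the strands of $P_{nN+1}$ by the set $S_n=\{0\}\sqcup(\{1,\dots,n\}\times\Gamma)$. We write $i\gamma$ for $(i,\gamma)$ and call $\{i\}\times\Gamma$ the $i$th \emph{orbit}. The formulas $z_0=0$ and $z_{i\gamma}=\zeta^\gamma z_i$ define an embedding $\iota$ of $X_{n,N}$ into the configuration space of $S_n$ in $\C$, hence a morphism $\ell:P_{n,N}\to P_{nN+1}$. Let $\bar\ell:P_{n,N}\to P_{nN}$ be obtained from it by deleting the axis. Let $r$ be the (non-pure) braid which rotates the base configuration by $2\pi/N$.

\begin{thm}[\cite{BH,BDM,GW}]
The morphisms $\ell$ and $\bar\ell$ are injective. The image of $\ell$ is the centralizer of $r$ in $P_{nN+1}$.
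\end{thm}

The next statement is only given for comparison with Theorem~\ref{thm:intro}.

\begin{cor}
For $n\geq2$, the group $\ell(P_{n,N})$ is its own normalizer in $P_{nN+1}$.
\end{cor}
\begin{proof}
If $g$ normalizes it, then $h=r^{-1}grg^{-1}$ is a pure braid which centralizes it. Choose two curves which fill the quotient disc with its $n+1$ marked points. The $N$th powers of the corresponding Dehn twists lift to symmetric multitwists. Hence $h$ preserves the preimages of the two curves, which fill the cover, and $h$ has finite order modulo the center. Being pure, $h$ is central. Its exponent sum is $0$, so $h=1$ and $g$ commutes with $r$.
\end{proof}

\subsection{Horizontal chord diagrams}
Let $\kk$ be a field, of any characteristic for the moment. For a finite set $S$, the Lie algebra $\ft_S$ has generators $t_{pq}=t_{qp}$ of degree $1$, for $p\neq q$ in $S$, and relations
\[
[t_{pq},t_{p'q'}]=0,\qquad [t_{pq},t_{pq'}+t_{qq'}]=0,
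\]
where different letters denote different strands. For $B\subset S$, let $c_B$ be the sum of all the generators of $\ft_B\subset\ft_S$. It is central in $\ft_B$.

A partially defined map $f:S'\to S$ induces a morphism $\ft_S\to\ft_{S'}$, which sends $t_{pq}$ to the sum of the $t_{p'q'}$ with $f(p')=p$ and $f(q')=q$. This operation \emph{cables} the strand $p$ into $f^{-1}(p)$, and \emph{deletes} it if $f^{-1}(p)$ is empty. Its image commutes with $\ft_{f^{-1}(p)}$.

We shall use that $\ft_S$ is defined and torsion free over $\Z$, and that the kernel $\ff_p$ of the deletion of a strand $p$ is freely generated by the $t_{pq}$, $q\neq p$~\cite{Ko2}.

The holonomy Lie algebra $\ft_{n,N}$ of $X_{n,N}$ is described in~\cite{En}. Its generators are $t_{0i}$ and $t_{ij}(\alpha)=t_{ji}(-\alpha)$, for $\alpha\in\Gamma$. Its relations are, for distinct $i,j,k,l$,
\[
[t_{ij}(\alpha),t_{kl}(\beta)]=[t_{0i},t_{jk}(\alpha)]=[t_{ij}(\alpha),t_{ik}(\alpha+\beta)+t_{jk}(\beta)]=0,
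\]
together with the requirement that $t_{0i}+t_{0j}+\sum_\beta t_{ij}(\beta)$ commute with each of its summands.

\subsection{Lifting chord diagrams}
Write $\ft^n=\ft_{S_n}$ and set
\[
\tilde t_{0i}=c_{\{0\}\cup(\{i\}\times\Gamma)},\qquad
\tilde t_{ij}(\alpha)=\sum_{\gamma\in\Gamma}t_{i\gamma,\,j(\gamma+\alpha)}.
\]
Let $\fs^n\subset\ft^n$ be the subalgebra generated by these elements. The pull-back by $\iota$ of the KZ form $\sum t_{pq}\,d\log(z_p-z_q)$ is
\[
\sum_i\tilde t_{0i}\,d\log z_i+\sum_{i<j}\sum_\alpha\tilde t_{ij}(\alpha)\,d\log(z_i-\zeta^\alpha z_j).
\]
Since this form is flat, $t_{0i}\mapsto\tilde t_{0i}$ and $t_{ij}(\alpha)\mapsto\tilde t_{ij}(\alpha)$ define a morphism $T:\ft_{n,N}\to\ft^n$ with image $\fs^n$. This holds over $\C$, hence over $\Z$ and over any field.

By~\cite{Ko1}, the holonomy of the formal logarithmic connection on the complement of a hyperplane arrangement identifies the complex Malcev Lie algebra of its fundamental group with the completed holonomy Lie algebra. Applying this to both spaces, at the same symmetric base point, we get:

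\begin{prop}\label{prop:kz}
The morphism of complex Malcev Lie algebras induced by $\ell$ is isomorphic to the completion of $T$. The one induced by $\bar\ell$ is isomorphic to the completion of $T$ followed by the deletion of the axis.
\end{prop}

\begin{prop}\label{prop:inj}
The morphism $T$ is injective. Let $\fs^n_{(i)}$ be the kernel of the deletion of the $i$th orbit on $\fs^n$, and let $\pi_i$ be the deletion of all the strands of this orbit except $p=(i,0)$. Then $\fs^n_{(i)}$ is freely generated by $\tilde t_{0i}$ and the $\tilde t_{ij}(\alpha)$, and $\pi_i$ maps it isomorphically onto $\ff_p$.
\end{prop}
\begin{proof}
The relations show that the subalgebra of $\ft_{n,N}$ generated by $t_{0i}$ and the $t_{ij}(\alpha)$ is an ideal, with quotient $\ft_{n-1,N}$. The map $\pi_iT$ sends these generators bijectively to the free generators $t_{0p}$, $t_{p,j\alpha}$ of $\ff_p$. It is therefore an isomorphism from this ideal onto $\ff_p$. Since $T$ commutes with the deletion of orbits, everything follows by induction on $n$.
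\end{proof}

Let $K,I_1,\dots,I_m$ be disjoint subsets of $\{1,\dots,n\}$. For $x\in\ft^m$, denote by $x^{0K,I_1,\dots,I_m}\in\ft^n$ the result of cabling the axis into $\{0\}\cup(K\times\Gamma)$ and each strand $j\gamma$ into $I_j\times\{\gamma\}$. \emph{This operation maps $\fs^m$ to $\fs^n$.} This is clear for the generators $\tilde t_{jj'}(\alpha)$, and $\tilde t_{0j}$ is mapped to
\begin{equation}\label{eq:cable}
\sum_{i\in I_j}\tilde t_{0i}+\sum_{k\in K,\ i\in I_j}\ \sum_{\alpha}\tilde t_{ki}(\alpha)+\sum_{i<i'\in I_j}\ \sum_{\alpha\neq0}\tilde t_{ii'}(\alpha).
\end{equation}

Finally, let $\rho_i$ be the automorphism of $\ft^n$ induced by $i\gamma\mapsto i(\gamma+1)$. It preserves $\fs^n$, and $\rho=\rho_1\cdots\rho_n$ is the identity on $\fs^n$.

\section{Deleting the axis}\label{sec:axis}
Propositions~\ref{prop:kz} and~\ref{prop:inj} give the first half of Theorem~\ref{thm:intro}(a). Here is the second half. We denote by $C^kG$ the lower central series of a group $G$.

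\begin{prop}
Let $n,N\geq2$. The morphism of Malcev completions induced by $\bar\ell$ is not injective. For every $k\geq3$ there is a braid $b\in P_{n,N}$ such that $b\notin C^3P_{n,N}$ and $\bar\ell(b)\in C^kP_{nN}$.
\end{prop}
\begin{proof}
The element $[\tilde t_{01},\sum_\alpha\tilde t_{12}(\alpha)]$ is not zero, by Proposition~\ref{prop:inj}. Once the axis is deleted, $\tilde t_{01}$ only involves chords inside the first orbit, whereas $\sum_\alpha\tilde t_{12}(\alpha)$ is a single chord cabled into the first two orbits. Hence the bracket maps to zero.

Malcev completion is exact on finitely generated nilpotent groups. So the complex Lie algebra of the kernel of $P_{n,N}/C^k\to P_{nN}/C^k$ contains this element of degree $2$, and the kernel is not contained in $C^3$.
\end{proof}

By~\cite{St}, no Vassiliev invariant of degree less than $k$ distinguishes $\bar\ell(b)$ from the trivial braid.

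\section{Centralizers and the cabling complex}\label{sec:tools}
In this section the field $\kk$ is arbitrary.

\subsection{Centralizers of multitwists}
The following is the infinitesimal counterpart of the usual description of the stabilizer of a multicurve.

\begin{prop}\label{prop:cent}
Let $\mathcal B$ be a partition of $S$ and let $D=\sum_{B\in\mathcal B}c_B$. The centralizer of $D$ in $\ft_S$ is the sum of the $\ft_B$, $B\in\mathcal B$, and of the image of the cabling map $\ft_{\mathcal B}\to\ft_S$.
\end{prop}
\begin{proof}
This sum is contained in the centralizer. For the converse we use induction on $|S|$. There is nothing to prove if all blocks are singletons. Otherwise choose $p$ in a block $B$ with at least two elements. The deletion of $p$ maps $D$ and the above sum onto their analogs for $S\setminus\{p\}$. It is therefore enough to show that an element $Z\in\ff_p$ which commutes with $D$ belongs to $\ft_B$.

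Call a letter $t_{pq}$ \emph{inner} if $q\in B$ and \emph{outer} otherwise, and let $X\neq0$ be the sum of the inner letters. The derivation $\ad D$ kills the inner letters, and for $q$ in a block $B'\neq B$ we have
\[
[D,t_{pq}]=[X,t_{pq}]-\sum_{q'\in B'}[t_{pq'},t_{pq}].
\]
Thus $\ad D=\partial+\partial'$, where $\partial'$ preserves the number of inner letters, and the derivation $\partial$ kills the inner letters and sends an outer letter $x$ to $[X,x]$.

After subtracting an element of $\ft_B$, we may assume that each word of $Z$ contains an outer letter. If $Z\neq0$, its component $Z'$ with the largest number of inner letters satisfies $\partial Z'=0$. Write the words of $Z'$ as $uxv$, where $x$ is the first outer letter, and let $l$ be the largest length of $u$ which occurs. The words of $\partial Z'$ beginning with $l+1$ inner letters are obtained from the words with $|u|=l$ by the injective linear map $uxv\mapsto uXxv$. Hence $\partial Z'\neq0$, a contradiction.
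\end{proof}

\subsection{A vanishing theorem}
Define $d:\ft^1\to\ft^2$ and $d:\ft^2\to\ft^3$ by
\begin{align*}
d\Pi&=\Pi^{01,2}-\Pi^{0,12}+\Pi^{0,1},\\
dx&=x^{01,2,3}-x^{0,12,3}+x^{0,1,23}-x^{0,1,2}.
\end{align*}
Let $\Pi$ have degree $1$. Denote by $\kappa_\gamma$ the coefficient of $t_{0,1\gamma}$ in $\Pi$ and by $\mu_{\gamma\delta}=\mu_{\delta\gamma}$ that of $t_{1\gamma,1\delta}$, and set $\mu_{\gamma\gamma}=0$. Then
\begin{equation}\label{eq:deg1}
d\Pi=\sum_{\gamma,\delta\in\Gamma}(\kappa_\delta-\mu_{\gamma\delta})\,t_{1\gamma,2\delta}.
\end{equation}
In particular $d$ is injective on the degree $1$ part of $\ft^1$.

\begin{prop}\label{prop:exact}
In each degree $m\geq2$, the sequence $0\to\ft^1\to\ft^2\to\ft^3$ is exact.
\end{prop}
\begin{proof}
The sets $\{0,1,\dots,k,\infty\}$ form a simplicial set, namely the interval, whose face maps identify two consecutive elements. Take one copy for each $\gamma\in\Gamma$, with its own index $k_\gamma$, and glue these copies along $0$ and along $\infty$. We regard a map fixing $\infty$ as a partially defined map between the complements of $\infty$. Taking the degree $m$ part of $\ft_S$ then gives an $N$-fold cosimplicial vector space $V$, whose term of index $(k_\gamma)$ involves the axis and $k_\gamma$ strands of colour $\gamma$ for each $\gamma$. Its diagonal is the degree $m$ part of $\ft^\bullet$, with the differential $d$ above and with $\ft^0=0$. By the Eilenberg--Zilber theorem~\cite[\S8.5]{We}, it suffices to show that the total complex of $V$ has no cohomology in degrees $\leq2$.

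Fix all the indices but $k=k_0$, and let $d^0,\dots,d^{k+1}$ be the cofaces in this direction. Thus $d^0$ doubles the axis, $d^i$ doubles the $i$th strand of colour $0$ for $1\leq i\leq k$, and $d^{k+1}$ adds a strand without chords. For $k\geq1$, let $h$ be the operation which deletes the axis and renames the first strand of colour $0$ as the axis. Then
\[
hd^0=\id\quad(k\geq0),\qquad hd^i=d^{i-1}h\quad(k\geq1,\ i\geq1).
\]
So the cohomology in this direction is concentrated in $k=0$. A cocycle $x$ with $k=0$ satisfies $x=hd^0x=hd^1x$, so it belongs to the subalgebra generated by the chords which avoid the axis. If the remaining indices add up to at most $2$, this subalgebra involves at most two strands, and it vanishes in degree $m\geq2$. This proves the claim.
\end{proof}

\section{Computation of the normalizer}\label{sec:main}
\subsection{The mixed pentagon equation}
Let $\ff$ be the free Lie algebra on $a$ and $b_\alpha$, $\alpha\in\Gamma$. For $\psi\in\ff$ set
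\[
\tilde\psi=\psi\bigl(\tilde t_{01};(\tilde t_{12}(\alpha))_\alpha\bigr)\in\fs^2.
\]
By Proposition~\ref{prop:inj}, this identifies $\ff$ with $\fs^2_{(1)}$, which coincides with $\fs^2$ in degrees $\geq2$.

\begin{defi}[\cite{En}]
A pair $(\varphi,\psi)\in\Lie(x,y)\times\ff$ of degree $m\geq2$ satisfies the \emph{mixed pentagon equation} if, in $\ft_{3,N}$,
\begin{multline}\label{eq:penta}
\psi\Bigl(t_{02}+\sum_\beta t_{12}(\beta);t_{23}(\alpha)\Bigr)
-\psi\Bigl(t_{01}+t_{02}+\sum_\beta t_{12}(\beta);t_{13}(\alpha)+t_{23}(\alpha)\Bigr)\\
+\psi\bigl(t_{01};t_{12}(\alpha)+t_{13}(\alpha)\bigr)-\psi\bigl(t_{01};t_{12}(\alpha)\bigr)
=\varphi\bigl(t_{12}(0),t_{23}(0)\bigr).
\end{multline}
\end{defi}
In the second term $t_{12}(0)$ commutes with all the arguments, so it can be removed from the sum over $\beta$. By~\eqref{eq:cable} and the injectivity of $T$, equation~\eqref{eq:penta} is thus equivalent to
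\begin{equation}\label{eq:penta2}
d\tilde\psi=\varphi\bigl(\tilde t_{12}(0),\tilde t_{23}(0)\bigr).
\end{equation}

\begin{defi}
Let $\fw=\{\Pi\in\ft^1\ |\ d\Pi\in\fs^2\}$.
\end{defi}
This graded subspace contains $\fs^1=\kk\,c_{S_1}$, since $dc_{S_1}=\tilde t_{12}(0)$ by~\eqref{eq:deg1}.

\begin{prop}\label{prop:w}
Every element of $\fw$ is $\rho$-invariant. In degree $1$, $\fw$ consists of all the $\rho$-invariant elements of $\ft^1$. In degree $m\geq2$, the relation $d\Pi=\tilde\psi$ is a bijection between $\fw$ and the set of those $\psi$ for which $(0,\psi)$ satisfies~\eqref{eq:penta}.
\end{prop}
\begin{proof}
The map $d:\ft^1\to\ft^2$ is injective and commutes with $\rho$, which is the identity on $\fs^2$. This gives the first claim. The second one follows from~\eqref{eq:deg1}, and the third one from~\eqref{eq:penta2} and Proposition~\ref{prop:exact}.
\end{proof}

\subsection{The main construction}
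Assume now that $\kk$ has characteristic $0$, and let $\fn^n$ be the normalizer of $\fs^n$ in $\ft^n$. In this subsection, $\equiv$ means equality modulo $\fs^n$.

\begin{thm}\label{thm:main}
The space $\fw$ is a Lie subalgebra of $\ft^1$. For every $n\geq2$, the cabling map $\Pi\mapsto\Pi^{0,12\dots n}$ induces an isomorphism of graded Lie algebras
\[
\fw/\fs^1\ \xrightarrow{\ \cong\ }\ \fn^n/\fs^n.
\]
\end{thm}
\begin{proof}
\emph{The map is well defined and injective.} Let $\Pi\in\fw$ and $Z=\Pi^{0,12\dots n}$. To prove that $Z\in\fn^n$, it is enough to show that each generator of $\fs^n$ commutes with some element of $Z+\fs^n$. Let $I$ be the complement of $\{j\}$ in $\{1,\dots,n\}$. Since $(d\Pi)^{0,j,I}\in\fs^n$, we have
\[
Z\equiv Z_j:=\Pi^{0,j}+\Pi^{0j,I}.
\]
The element $Z_j$ commutes with $\tilde t_{0j}$. It is also fixed by $\rho_j$, because $\Pi$ is $\rho$-invariant. Hence $\rho_j^\alpha Z\equiv Z$ for all $\alpha$. Now $Z$ commutes with $\tilde t_{ij}(0)$, so $\rho_j^\alpha Z$ commutes with $\tilde t_{ij}(\alpha)$. Thus $Z\in\fn^n$. If $\Pi\in\fs^1$ then $Z\in\fs^n$, and the converse is obtained by deleting all the orbits but one.

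\emph{Reduction to centralizers.} Let $Z\in\fn^n$ be homogeneous, and let $x$ be one of the free generators of $\fs^n_{(i)}$. We claim that
\begin{equation}\label{eq:conj}
[Z-f,x]=0\quad\text{for some }f\in\fs^n_{(i)}\text{ of the same degree as }Z.
\end{equation}
In the notation of Proposition~\ref{prop:inj}, $\pi_i(x)=t_{pq}$ for some $q$. Let $Y$ be obtained from $\pi_i(Z)$ by deleting $p$ and then cabling $q$ into $\{p,q\}$. Then $Y$ commutes with $t_{pq}$, and $\pi_i(Z)-Y\in\ff_p$. Let $f\in\fs^n_{(i)}$ be the element with $\pi_i(f)=\pi_i(Z)-Y$. The bracket $[Z-f,x]$ belongs to $\fs^n$ and is killed by the deletion of the $i$th orbit, so it belongs to $\fs^n_{(i)}$. Its image under $\pi_i$ is $[Y,t_{pq}]=0$. This proves~\eqref{eq:conj}.

\emph{Surjectivity for $n=2$.} Apply~\eqref{eq:conj} and Proposition~\ref{prop:cent}, first with $x=\tilde t_{12}(0)$ and then with $x=\tilde t_{01}$. We obtain
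\[
Z\equiv\Pi^{0,12}+\sum_\gamma\lambda_\gamma\,t_{1\gamma,2\gamma},\qquad Z\equiv\Pi_1^{0,1}+\Pi_2^{01,2},
\]
with $\Pi,\Pi_1,\Pi_2\in\ft^1$ and scalars $\lambda_\gamma$, which vanish if $Z$ has degree $\geq2$. Deleting the second orbit, or the first one, shows that $\Pi_1$ and $\Pi_2$ are equal to $\Pi$ modulo $\fs^1$. Therefore
\[
d\Pi-\sum_\gamma\lambda_\gamma\,t_{1\gamma,2\gamma}\in\fs^2.
\]
In degree $\geq2$ this says that $\Pi\in\fw$.

In degree $1$, formula~\eqref{eq:deg1} shows that $\kappa_\gamma-\lambda_\gamma$ is independent of $\gamma$, and that for $\gamma\neq\delta$ the scalar $\kappa_\delta-\mu_{\gamma\delta}$ only depends on $\delta-\gamma$. As $\mu$ is symmetric, $\kappa_{\gamma+1}-\kappa_\gamma$ is independent of $\gamma$. These $N$ differences add up to $0$, so they vanish. Hence $\lambda_\gamma$ is independent of $\gamma$, the sum $\sum\lambda_\gamma t_{1\gamma,2\gamma}$ is a multiple of $\tilde t_{12}(0)$, and again $\Pi\in\fw$ and $Z\equiv\Pi^{0,12}$.

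\emph{Surjectivity for $n\geq3$.} The deletion of the last orbit maps $\fs^n$ onto $\fs^{n-1}$, hence $\fn^n$ to $\fn^{n-1}$. By induction, after subtracting from $Z$ an element of $\fs^n$ and the image of an element of $\fw$, we may assume that this deletion kills $Z$. By~\eqref{eq:conj} for $i=n$ and $x=\tilde t_{n-1,n}(0)$, and by Proposition~\ref{prop:cent},
\[
Z-f=Y^{0,1,\dots,n-2,\{n-1,n\}}+L,\qquad L=\sum_\gamma\lambda_\gamma\,t_{(n-1)\gamma,\,n\gamma},
\]
for some $f\in\fs^n_{(n)}$ and $Y\in\ft^{n-1}$. Deleting the last orbit gives $Y=0$, so $L\in\fn^n$. Deleting the first $n-2$ orbits turns $L$ into an element of $\fn^2$, so $\lambda_\gamma$ is independent of $\gamma$ by the previous step. Hence $Z\in\fs^n$.

It follows that $\fw$ is the preimage of $\fn^n$ under the cabling map. Since this map is a morphism of Lie algebras, the theorem is proved.
\end{proof}

The $\rho$-invariant elements of degree $1$ in $\ft^1$ form a space of dimension $1+\lfloor N/2\rfloor$. Moreover, since $\fs^n$ is graded, the Lie algebra of the normalizer of $\widehat S$ is the completion of $\fn^n$, by Proposition~\ref{prop:kz}. So Theorem~\ref{thm:intro}(b) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:w}.

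It remains to identify the bracket. Let $\sigma$ be the automorphism of $\ff$ which fixes $a$ and sends $b_\alpha$ to $b_{\alpha+1}$. For $\psi\in\ff$, let $D_\psi$ be the derivation
\[
D_\psi(a)=0,\qquad D_\psi(b_\alpha)=[\sigma^\alpha\psi,b_\alpha].
\]
It vanishes exactly when $\psi\in\kk b_0$. One has $[D_\psi,D_{\psi'}]=D_{\{\psi,\psi'\}}$, where
\begin{equation}\label{eq:ihara}
\{\psi,\psi'\}=D_\psi(\psi')-D_{\psi'}(\psi)-[\psi,\psi']
\end{equation}
is the Ihara bracket.

\begin{prop}\label{prop:der}
For $\Pi\in\fw$, write $d\Pi=\tilde\psi$. The map $\Pi\mapsto D_\psi$ is an injective morphism from $\fw/\fs^1$ to the Lie algebra of derivations of $\ff$.
\end{prop}
\begin{proof}
In degree $1$ such a $\psi$ exists by~\eqref{eq:deg1}. The map $\Pi\mapsto Z=\Pi^{0,1}+\Pi^{01,2}$ is a morphism, being the sum of two morphisms with commuting images. The element $Z$ commutes with $\tilde t_{01}$ and is fixed by $\rho_2$. Since $Z=\tilde\psi+\Pi^{0,12}$, we have $[Z,\tilde t_{12}(0)]=[\tilde\psi,\tilde t_{12}(0)]$. Hence $\ad Z$ restricts to $D_\psi$ on $\fs^2_{(1)}\cong\ff$. Finally, $\psi\in\kk b_0$ if and only if $\Pi\in\fs^1$.
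\end{proof}

\section{Double covers and mixed Tate motives}\label{sec:two}
From now on $N=2$, so that $\ff=\Lie(a,b_0,b_1)$.

\subsection{The motivic Lie algebra}
Let $\fg$ and $\fg'$ be the graded Lie algebras over $\Q$ of the pro-unipotent parts of the de Rham motivic Galois groups of mixed Tate motives over $\Z[1/2]$ and over $\Z$. Let $\fk$ be the kernel of the projection $\fg\to\fg'$. By acting on the canonical paths from $0$ to $1$ in $\mathbb P^1\setminus\{0,1,\infty\}$ and in $\mathbb P^1\setminus\{0,\pm1,\infty\}$, an element $\xi\in\fg$ of degree $m$ determines Lie polynomials $\varphi_\xi\in\Lie(x,y)$ and $\psi_\xi\in\ff$ of degree $m$. We need the following facts, in which the common sign of $\varphi_\xi$ and $\psi_\xi$ is suitably chosen.

\begin{thm}\label{thm:mot}
\begin{enumerate}
\item[(a)] \textup{(\cite{DG})} The Lie algebra $\fg$ is free, with one generator in each odd degree $\geq1$, and $\fg'$ is free, with one generator in each odd degree $\geq3$.
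\item[(b)] \textup{(\cite{DG,De})} The map $\xi\mapsto D_{\psi_\xi}$ is an injective morphism of Lie algebras. In degree $1$, $\psi_\xi$ is a multiple of $b_1$.
\item[(c)] \textup{(\cite{En}, see also~\cite{Hi})} In degrees $\geq2$, the pair $(\varphi_\xi,\psi_\xi)$ satisfies~\eqref{eq:penta}.
\item[(d)] \textup{(\cite{Br})} One has $\varphi_\xi=0$ if and only if $\xi\in\fk$.
\end{enumerate}
\end{thm}

Let $L_m$ be the dimension of the degree $m$ part of the free Lie algebra on two generators $e_1,e_2$ of degrees $1$ and $2$. By Lazard elimination, the ideal generated by $e_1$ is free on the $(\ad e_2)^k(e_1)$, $k\geq0$. Hence $L_m=\dim\fg_m$ for $m\neq2$.

\subsection{Characteristic two}
\begin{prop}\label{prop:two}
Let $\kk=\F_2$ and $m\geq2$, and let $E_m$ be the space of those $\psi\in\ff$ of degree $m$ such that $d\tilde\psi=0$. The map $\psi\mapsto\psi(0,b_0,b_1)$ is injective on $E_m$, its image consists of $\sigma$-invariant elements, and $\dim E_m\leq L_m$.
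\end{prop}
\begin{proof}
By Proposition~\ref{prop:w}, $\tilde\psi=d\Pi$ for a unique $\Pi\in\ft^1$, which is $\rho$-invariant. As $m\geq2$, we can view $\Pi$ as a Lie polynomial in the two chords which end on the axis. Denote the strands $(1,0),(1,1),(2,0),(2,1)$ by $u,u',v,v'$. Deleting the axis kills $\Pi^{0,12}$ and $\Pi^{0,1}$, and leaves
\begin{equation}\label{eq:four}
\psi(t_{uu'},\,t_{uv}+t_{u'v'},\,t_{uv'}+t_{u'v})=\Pi(t_{uv}+t_{u'v},\,t_{uv'}+t_{u'v'}).
\end{equation}
Deleting $u'$ as well gives $\psi(0,b_0,b_1)=\Pi(b_0,b_1)$. Since $\Pi$ determines $\psi$, the first two claims follow.

We now send $u$ to infinity, and bring infinity back as a new strand $p$. Let $S=\{p,u',v,v'\}$ and define $\theta:\ft_{\{u,u',v,v'\}}\to\ft_S$ by
\[
\theta(t_{jk})=t_{jk},\qquad\theta(t_{uj})=-\sum_{q\in S\setminus\{j\}}t_{jq}=c_{S\setminus\{j\}}-c_S\qquad(j,k\in\{u',v,v'\}).
\]
This is a morphism. Indeed $t_{jk}$ commutes with $\theta(t_{uj}+t_{uk})$, and $\theta(t_{uj})$ commutes with $\ft_{S\setminus\{j\}}$, which contains $\theta(t_{uk}+t_{jk})$ as well as the chord disjoint from $t_{uj}$.

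Set $y=t_{pv}$, $y'=t_{pv'}$, $w=t_{pu'}$ and $z=c_{\{p,v,v'\}}$. In characteristic $2$ one finds
\begin{gather*}
\theta(t_{uu'})=z+c_S,\qquad\theta(t_{uv}+t_{u'v'})=y'+w+c_S,\qquad\theta(t_{uv'}+t_{u'v})=y+w+c_S,\\
\theta(t_{uv}+t_{u'v})=y'+z,\qquad\theta(t_{uv'}+t_{u'v'})=y+z.
\end{gather*}
As $c_S$ is central and $z$ commutes with $y$ and $y'$, the image of~\eqref{eq:four} is
\begin{equation}\label{eq:free}
\psi(z,\,y'+w,\,y+w)=\Pi(y',y).
\end{equation}
This identity holds in the free Lie algebra $\ff_p=\Lie(y,y',w)$, on which $z$ acts by the derivation which kills $y$ and $y'$ and sends $w$ to $[y+y',w]$.

The part of $\ff_p$ which is linear in $w$ is the free module $Rw$ over $R=\F_2\langle y,y'\rangle$, for the adjoint action, and $z$ maps it into the submodule $R(y+y')w$. In the free associative algebra, write
\[
\psi=\psi_aa+\psi_0b_0+\psi_1b_1,\qquad\Pi(b_0,b_1)=\Pi_0b_0+\Pi_1b_1.
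\]
The part of~\eqref{eq:free} which is linear in $w$ reads $(\psi_0+\psi_1)(z,y',y)\cdot w=0$. Modulo $R(y+y')w$ we may set $z=0$, and we conclude that $\Pi_0+\Pi_1$ is a left multiple of $e=b_0+b_1$. But
\[
\Pi(b_0,b_1)=(\Pi_0+\Pi_1)\,b_0+\Pi_1e.
\]
Hence, when $\Pi$ is expanded in the letters $b_0$ and $e$, none of its words ends with $b_0b_0$. A homogeneous Lie polynomial is invariant up to sign under reversal, so none of them begins with $b_0b_0$.

Order the letters by $b_0<e$. The smallest word of a non-zero homogeneous Lie polynomial is a Lyndon word~\cite[Chap.~5]{Re}, and a Lyndon word which contains $b_0b_0$ begins with it. So $\dim E_m$ is at most the number of Lyndon words of length $m$ which avoid $b_0b_0$. Such a word ends with $e$, so it factors uniquely into blocks $e$ and $b_0e$, and distinct words give distinct primitive necklaces in these blocks. The number of these necklaces is $L_m$.
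\end{proof}

\subsection{Identification of the normalizer}
\begin{thm}[Hirose~\cite{Hi}]\label{thm:hirose}
Over $\Q$, every solution of~\eqref{eq:penta} of degree $m\geq3$ is of the form $(\varphi_\xi,\psi_\xi)$ with $\xi\in\fg_m$.
\end{thm}
\begin{proof}
The assignment $t_{0i}\mapsto0$, $t_{ij}(\alpha)\mapsto t_{ij}$ defines a morphism $\ft_{3,2}\to\ft_{\{1,2,3\}}$. It kills all the terms on the left of~\eqref{eq:penta} but the first one, and gives
\[
\varphi(x,y)=\psi(2x,y,y).
\]
So a solution is determined by $\psi$. Since $\psi(0,y,y)=0$, the polynomial $\varphi$ is divisible by $2$ whenever $\psi$ has coefficients in $\Z_{(2)}$. As $\ft^3$ is torsion free over $\Z$, equation~\eqref{eq:penta2} shows that the reduction of such a $\psi$ belongs to $E_m$. These $\psi$ form a saturated sublattice of the free Lie algebra, so the space of rational solutions has dimension at most $L_m=\dim\fg_m$. We conclude by Theorem~\ref{thm:mot}(b) and (c).
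\end{proof}

\begin{thm}\label{thm:galois}
For $N=2$ and $\kk=\Q$, the graded Lie algebras $\fw/\fs^1$ and $\fk$ are isomorphic.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:der} and Theorem~\ref{thm:mot}(b), both embed in the derivations of $\ff$, and we compare their images. In degree $1$, both are spanned by $D_{b_1}$, by~\eqref{eq:deg1}. In degree $2$ both vanish, since the degree $2$ part of $\ft^1$ is a line on which $\rho$ acts by $-1$. In degrees $\geq3$, they agree by Proposition~\ref{prop:w}, Theorem~\ref{thm:hirose} and Theorem~\ref{thm:mot}(c) and (d).
\end{proof}

Together with Theorem~\ref{thm:main}, this proves Theorem~\ref{thm:intro}(c). Proposition~\ref{prop:two} also has an integral consequence, whose proof follows Willwacher's argument in level one~\cite{Wi}. For $m\geq2$, let $\Lambda_m$ be the set of those $\psi_\xi$, $\xi\in\fg_m$, which have coefficients in $\Z_{(2)}$, and let $\Lambda_1=\Z_{(2)}(b_0+b_1)$. Since $b_0$ is central for the Ihara bracket, $\Lambda=\bigoplus\Lambda_m$ is a $\Z_{(2)}$-form of $\fg$.

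\begin{cor}\label{cor:integral}
The Lie algebra $\Lambda$ is free over $\Z_{(2)}$, with one generator in each odd degree.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:two}, the map $\psi\mapsto\bar\psi=\psi(0,b_0,b_1)$ embeds $\Lambda/2\Lambda$ in the $\sigma$-invariants of $\Lie_{\F_2}(b_0,b_1)$. Because of this invariance, $D_\psi$ becomes $\ad\bar\psi$ when $a=0$. So~\eqref{eq:ihara} shows that the embedding is a morphism of Lie algebras. By the Shirshov--Witt theorem~\cite[Chap.~2]{Re}, $\Lambda/2\Lambda$ is free. Lifts of its homogeneous free generators generate $\Lambda$ by Nakayama's lemma, and they do so freely by comparison of ranks. Their degrees are given by Theorem~\ref{thm:mot}(a).
\end{proof}

\subsection{Example}
Let $n=N=2$. Then $\fs^2$ is the Lie algebra of chord diagrams on the five strands $0,u,u',v,v'$ generated by the central element and by
\[
t_{0u}+t_{0u'}+t_{uu'},\qquad t_{uv}+t_{u'v'},\qquad t_{uv'}+t_{u'v}.
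\]
By Theorems~\ref{thm:main} and~\ref{thm:galois}, the graded pieces of $\fn^2/\fs^2$ have the following dimensions.
\[
\begin{array}{c|cccccccccc}
\text{degree}&1&2&3&4&5&6&7&8&9&10\\\hline
\text{dimension}&1&0&0&1&1&2&3&4&7&10
\end{array}
\]
The class of degree $1$ corresponds to $\log2$ and is represented by $t_{uu'}+t_{vv'}$. The $\rho$-invariant elements of degree $4$ in $\ft^1$ form a line, so the class of degree $4$ is represented by
\[
\bigl[x+x',\,[x-x',\,[x-x',\,x+x']]\bigr],\qquad x=t_{0u}+t_{0v},\quad x'=t_{0u'}+t_{0v'}.
\]
Up to a scalar, it is the bracket of the generators of $\fg$ attached to $\log2$ and to $\zeta(3)$.

\begin{thebibliography}{BDM}

\bibitem[BDM]{BDM} \textsc{D.~Bessis, F.~Digne, J.~Michel}. Springer theory in braid groups and the Birman--Ko--Lee monoid. \emph{Pacific J. Math.} (\textbf{2002}). 205:287--309.

\bibitem[BH]{BH} \textsc{J.~Birman, H.~Hilden}. On isotopies of homeomorphisms of Riemann surfaces. \emph{Ann. of Math.} (\textbf{1973}). 97:424--439.

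\bibitem[Bo]{Bo} \textsc{M.~Boggi}. The congruence subgroup property for the hyperelliptic modular group: the open surface case. \emph{Hiroshima Math. J.} (\textbf{2009}). 39:351--362.

\bibitem[Br]{Br} \textsc{F.~Brown}. Mixed Tate motives over $\Z$. \emph{Ann. of Math.} (\textbf{2012}). 175:949--976.

\bibitem[De]{De} \textsc{P.~Deligne}. Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$. \emph{Publ. Math. IH\'ES} (\textbf{2010}). 112:101--141.

\bibitem[DG]{DG} \textsc{P.~Deligne, A.~Goncharov}. Groupes fondamentaux motiviques de Tate mixte. \emph{Ann. Sci. \'Ecole Norm. Sup.} (\textbf{2005}). 38:1--56.

\bibitem[Dr]{Dr} \textsc{V.~G.~Drinfeld}. On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$. \emph{Leningrad Math. J.} (\textbf{1991}). 2:829--860.

\bibitem[En]{En} \textsc{B.~Enriquez}. Quasi-reflection algebras and cyclotomic associators. \emph{Selecta Math. (N.S.)} (\textbf{2007}). 13:391--463.

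\bibitem[GW]{GW} \textsc{J.~Gonz\'alez-Meneses, B.~Wiest}. On the structure of the centralizer of a braid. \emph{Ann. Sci. \'Ecole Norm. Sup.} (\textbf{2004}). 37:729--757.

\bibitem[Ha]{Ha} \textsc{R.~Hain}. Johnson homomorphisms. \emph{EMS Surv. Math. Sci.} (\textbf{2020}). 7:33--116.

\bibitem[Hi]{Hi} \textsc{M.~Hirose}. The cyclotomic Grothendieck--Teichm\"uller group and the motivic Galois group (\textbf{2023}). arXiv:2301.04064.

\bibitem[HI]{HI} \textsc{Y.~Hoshi, Y.~Iijima}. A pro-$l$ version of the congruence subgroup problem for mapping class groups of genus one. \emph{J. Algebra} (\textbf{2019}). 520:1--31.

\bibitem[HS]{HS} \textsc{M.~Hirose, N.~Sato}. The motivic Galois group of mixed Tate motives over $\Z[1/2]$ and its action on the fundamental group of $\mathbb P^1\setminus\{0,\pm1,\infty\}$ (\textbf{2020}). arXiv:2007.04288.

\bibitem[Ko1]{Ko1} \textsc{T.~Kohno}. On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces. \emph{Nagoya Math. J.} (\textbf{1983}). 92:21--37.

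\bibitem[Ko2]{Ko2} \textsc{T.~Kohno}. S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses pures. \emph{Invent. Math.} (\textbf{1985}). 82:57--75.

\bibitem[Ma]{Ma} \textsc{N.~Markarian}. A remark on the AI proof of the Deligne--Drinfeld conjecture (\textbf{2026}). arXiv:2611.01745.

\bibitem[OA]{OA} \textsc{OpenAI}. The Deligne--Drinfeld conjecture (\textbf{2026}). Preprint, github.com/openai/math.

\bibitem[Re]{Re} \textsc{C.~Reutenauer}. \emph{Free Lie algebras} (Oxford University Press, \textbf{1993}).

\bibitem[St]{St} \textsc{T.~Stanford}. Braid commutators and Vassiliev invariants. \emph{Pacific J. Math.} (\textbf{1996}). 174:269--276.

\bibitem[We]{We} \textsc{C.~Weibel}. \emph{An introduction to homological algebra} (Cambridge University Press, \textbf{1994}).

\bibitem[Wi]{Wi} \textsc{T.~Willwacher}. The Deligne--Drinfeld conjecture after OpenAI (\textbf{2026}). arXiv:2610.15592.

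\end{thebibliography}
\end{document}
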